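\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\title{A short proof of K-amenability for graphs of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\Pol}{Pol}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gr}{\mathcal{G}}
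\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cm}{C_{\mathrm{max}}}
\newcommand{\Cr}{C_{\mathrm{red}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\h}{\widehat}
\newcommand{\rev}{\overline}

\begin{document}

\begin{abstract}
P. Fima and A. Freslon showed that a graph of discrete quantum groups with amenable vertex quantum groups has a K-amenable fundamental quantum group. We give a short proof of this theorem which works directly from the generators and relations, and needs neither the reduced fundamental C*-algebra nor a description of the Haar state. We add the trivial representation to the quasi-regular representations of the edges and twist the sum by one plane rotation for each edge. An induction on the length of words shows that, after a quarter turn, the representation factors through the reduced C*-algebra.
\end{abstract}

\maketitle

\section{Introduction}

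The notion of \emph{K-amenability} goes back to J. Cuntz \cite{cuntz}, who used it to explain why the maximal and reduced C*-algebras of a free group have the same K-theory. A discrete group is K-amenable when its trivial representation is homotopic to a Fredholm module whose representations are weakly contained in the regular one. Trees are the main source of examples. P. Julg and A. Valette proved in \cite{julgvalette} that a group acting on a tree is K-amenable if the stabilizers are amenable, and M.V. Pimsner showed in \cite{pimsnerkk} that K-amenable stabilizers are enough. For discrete groups, Bass-Serre theory \cite{serre} turns these results into statements about fundamental groups of graphs of groups.

For discrete quantum groups, the analogue of the Julg-Valette theorem was obtained by R. Vergnioux \cite{vergnioux} for amalgamated free products, by P. Fima \cite{fima} for HNN extensions, and by P. Fima and A. Freslon \cite{fimafreslon} for all graphs of quantum groups. The proof in \cite{fimafreslon} begins by constructing a reduced fundamental C*-algebra on Hilbert modules indexed by paths, and by identifying it with the reduced C*-algebra of the fundamental quantum group. This provides a space of vertices, a space of edges and a Julg-Valette operator between them, whose commutators are computed on reduced words. Both representations are then deformed, one along the loops of the graph and one along the other edges.

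A second route appeared later. K. Hasegawa \cite{hasegawa} and, independently, P. Fima and E. Germain \cite{fimagermain1} proved by a rotation argument on free product Hilbert modules that maximal and reduced amalgamated free products are KK-equivalent. In \cite{fimagermain2}, the latter authors reach finite graphs of C*-algebras through d\'evissage and exact sequences in KK-theory. For finite graphs this gives more, since the vertex quantum groups need only be K-amenable. The application to quantum groups still rests on the construction and identification of the reduced algebra from \cite{fimafreslon}.

The purpose of this note is to prove the theorem of \cite{fimafreslon}, for finite and infinite graphs alike, without any of these constructions. In a rooted tree, the vertices other than the root are in bijection with the edges, so the space of vertices is $\C\oplus K$, where $K$ is the space of edges. We take this as a definition. The space $K$ is a sum of GNS spaces, about whose structure we need to know nothing in advance. We twist the obvious representation on $\C\oplus K$ by one plane rotation for each edge, with the same formula for all edges. The twist is a compact perturbation by construction, so there is no commutator to compute. It only remains to see that a quarter turn produces a representation of the reduced C*-algebra. This is where one would expect to need a normal form theorem. The main point of the note is that the twisted representation proves the required normal form by itself, through a short induction (Lemma \ref{lem:main}).

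Several ingredients are borrowed. Perturbing the generators by finite rank operators and invoking the universal property is the method of \cite{cuntz, vergnioux, fima, fimafreslon}, and rotations are used in \cite{hasegawa, fimagermain1}. For a loop, our unitary $U_{e}$ is up to a sign the unitary $v_{e}$ of \cite[Sec 5.3]{fimafreslon}. Reduced words and the conjugation along a maximal subtree are also taken from \cite{fimafreslon}. For groups, finite rank deformations linking the vertices to the edges appear in the work of T. Pytlik and R. Szwarc \cite{pytlikszwarc}, M.V. Pimsner \cite{pimsnercocycles} and P. Julg \cite{julg}, where the tree is given from the start. Finally, obtaining the tree from the universal property rather than from normal forms is in the spirit of the use of derivations by W. Dicks and M.J. Dunwoody \cite[Chap I]{dicksdunwoody}.

Section \ref{sec:preliminaries} collects the general facts on compact quantum groups that we use. In Section \ref{sec:fundamental} we recall the definition of the fundamental quantum group and introduce reduced words. The theorem is stated and proved in Section \ref{sec:kamenability}.

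\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notations and conventions}

As in \cite{fimafreslon}, C*-algebras are unital and separable, and scalar products are linear on the right. Graphs are countable and are understood in the sense of \cite{serre}. A graph $\Gr$ has a set of vertices $\V(\Gr)$ and a set of edges $\E(\Gr)$, and each edge $e$ has a source $s(e)$, a range $r(e)$ and an inverse $\rev{e}\neq e$. An orientation is a set $\E^{+}(\Gr)$ containing exactly one edge of each pair $\{e, \rev{e}\}$.

Let $\rho_{+}$ and $\rho_{-}$ be representations of a C*-algebra $A$ on Hilbert spaces $H_{+}$ and $H_{-}$. If $F : H_{+}\to H_{-}$ is unitary modulo compact operators and $F\rho_{+}(x) - \rho_{-}(x)F$ is compact for all $x\in A$, we write $[\rho_{+}, \rho_{-}, F]$ for the corresponding class in $\KK(A, \C)$ (see \cite{blackadar}).

\subsection{Compact quantum groups}

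Our references are \cite{woronowicz} and \cite{bmt}. Let $\G$ be a compact quantum group, with dense Hopf $*$-algebra $\Pol(\G)$, coproduct $\Delta$, counit $\varepsilon$ and Haar state $h$. We view $\Pol(\G)$ inside both $\Cm(\G)$ and $\Cr(\G)$, and write $\lambda : \Cm(\G)\to \Cr(\G)$ for the quotient map. The state $h$ is faithful on $\Cr(\G)$. Its value on the character of a finite-dimensional representation is the dimension of the space of fixed vectors.

For $\alpha\in \Irr(\G)$, let $C_{\alpha}$ be the span of the coefficients $u^{\alpha}_{ij}$. Then $\Pol(\G) = \bigoplus_{\alpha}C_{\alpha}$, and every subcoalgebra of $\Pol(\G)$ is the sum of the spaces $C_{\alpha}$ that it contains. Given a Hopf $*$-subalgebra $\B\subset \Pol(\G)$, we denote by $\B^{\circ}$ the sum of the spaces $C_{\alpha}$ not contained in $\B$, so that $\Pol(\G) = \B\oplus \B^{\circ}$. We define a linear form $\varphi_{\B}$ on $\Pol(\G)$ by
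\begin{equation*}
\varphi_{\B} = \varepsilon \text{ on } \B \quad\text{and}\quad \varphi_{\B} = 0 \text{ on } \B^{\circ}.
\end{equation*}
For a subgroup of a discrete group, this is the indicator function of the subgroup. We will use the following standard fact, see \cite[Prop 2.2]{vergnioux} and its proof.

\begin{prop}[Vergnioux]\label{prop:expectation}
The projection onto $\B$ along $\B^{\circ}$ extends to a conditional expectation from $\Cr(\G)$ onto the closure of $\B$.
\end{prop}

The next observation allows us to recognize elements of $\B^{\circ}$.

\begin{lem}\label{lem:coalgebra}
Let $\R\subset\Pol(\G)$ be a subcoalgebra. If some linear form $\omega$ on $\Pol(\G)$ equals $\varepsilon$ on $\B$ and vanishes on $\R$, then $\R\subset \B^{\circ}$.
\end{lem}

\begin{proof}
Otherwise some $C_{\alpha}$ lies in both $\R$ and $\B$, and $0 = \omega(u^{\alpha}_{11}) = \varepsilon(u^{\alpha}_{11}) = 1$.
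\end{proof}

\subsection{K-amenability}

A state or a representation of $\Cm(\G)$ will be called \emph{tempered} if it factors through $\lambda$. A representation is tempered as soon as it is generated by unit vectors whose vector states are tempered. Indeed, if $\eta$ is such a vector, with state $\varphi$, then $\|zx\eta\|^{2} = \varphi(x^{*}z^{*}zx) = 0$ for all $z\in\ker\lambda$ and $x\in\Cm(\G)$.

\begin{de}
The discrete quantum group $\h{\G}$ is \emph{amenable} if $\lambda$ is an isomorphism. It is \emph{K-amenable} if $[\varepsilon] = \lambda^{*}(\gamma)$ in $\KK(\Cm(\G), \C)$ for some $\gamma\in \KK(\Cr(\G), \C)$.
\end{de}

By \cite[Thm 1.4]{vergnioux}, K-amenability is equivalent to the invertibility of $[\lambda]$ in KK-theory. Amenability enters our proof only through the following lemma, which expresses the known fact that it passes to quotients and to subgroups. We include a proof, based on the Kesten type argument of G. Skandalis presented in \cite{banica}.

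\begin{lem}\label{lem:tempered}
Let $j : \Pol(\HH)\to \Pol(\G)$ be a morphism of Hopf $*$-algebras, with $\h{\HH}$ amenable. For every Hopf $*$-subalgebra $\B$ of the image of $j$, the form $\varphi_{\B}$ extends to a tempered state.
\end{lem}

\begin{proof}
By Proposition \ref{prop:expectation}, it is enough to show that $\vert\varepsilon(a)\vert\leqslant \|a\|_{\red}$ for every $a$ in the image of $j$. Choose a unitary representation $v$ of $\HH$, of finite dimension $d$, such that $a$ is a linear combination of the $j(v_{il})$. The element $c = \sum_{i}(2 + v_{ii} + v_{ii}^{*})$ satisfies $0\leqslant c\leqslant 4d$, and each power $c^{k}$ is the character of a representation. Fixed vectors remain fixed when $j$ is applied, so $h_{\G}(j(c)^{k})\geqslant h_{\HH}(c^{k})$. As $h_{\HH}$ is faithful on $\Cr(\HH) = \Cm(\HH)$, we get
\begin{equation*}
\|j(c)\|_{\red}\geqslant \lim_{k\to\infty} h_{\HH}(c^{k})^{1/k} = \|c\|\geqslant \varepsilon(c) = 4d.
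\end{equation*}
Hence there is a state $\psi$ on $\Cr(\G)$ with $\psi(j(c)) = 4d$. The matrix $(\psi(j(v_{il})))_{i, l}$ is then a contraction whose diagonal entries have real part $1$, so it is the identity. Thus $\varepsilon(a) = \psi(a)$, and the inequality follows.
\end{proof}

\section{The fundamental quantum group}\label{sec:fundamental}

\subsection{Definition}

We follow \cite[Sec 4.1]{fimafreslon}. A \emph{graph of discrete quantum groups} consists of a connected graph $\Gr$, compact quantum groups $\G_{q}$ for $q\in\V(\Gr)$ and $\G_{e} = \G_{\rev{e}}$ for $e\in \E(\Gr)$, and injective unital $*$-homomorphisms $s_{e} : \Cm(\G_{e})\to \Cm(\G_{s(e)})$ compatible with the coproducts. Choose a maximal subtree $\T\subset\Gr$. Let $P_{m}$ be the universal unital C*-algebra generated by the algebras $\Cm(\G_{q})$ and by unitaries $u_{e}$, $e\in\E(\Gr)$, subject to
\begin{equation}\label{eq:relations}
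u_{\rev{e}} = u_{e}^{*}, \qquad u_{e}^{*}s_{e}(b)u_{e} = s_{\rev{e}}(b) \text{ for } b\in \Cm(\G_{e}), \qquad u_{e} = 1 \text{ for } e\in\E(\T).
\end{equation}
The \emph{fundamental quantum group} $\G$ is $P_{m}$ with the coproduct which extends those of the $\G_{q}$ and satisfies $\Delta(u_{e}) = u_{e}\otimes u_{e}$.

Let $\A_{q}$ be the image of $\Pol(\G_{q})$ in $P_{m}$, and let $\B_{e}\subset \A_{s(e)}$ be the image of $s_{e}(\Pol(\G_{e}))$. Since we work with these images, we will not need to know that $\Pol(\G_{q})\to\A_{q}$ is injective. The $\A_{q}$ and the $u_{e}$ generate a dense Hopf $*$-subalgebra of $P_{m}$, which is therefore $\Pol(\G)$. A $*$-representation of $\Pol(\G)$ yields representations of the algebras $\Cm(\G_{q})$ and unitaries satisfying \eqref{eq:relations}, so $P_{m} = \Cm(\G)$.

We abbreviate $\varphi_{q} = \varphi_{\A_{q}}$ and $\varphi_{e} = \varphi_{\B_{e}}$. Conjugation by $u_{e}$ is a Hopf $*$-algebra automorphism of $\Pol(\G)$ taking $\B_{\rev{e}}$ onto $\B_{e}$, whence
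\begin{equation}\label{eq:conjugate}
\varphi_{\rev{e}}(x) = \varphi_{e}(u_{e}xu_{e}^{*}) \quad\text{for all } x\in\Pol(\G).
\end{equation}

\subsection{Reduced words}

A \emph{word of length $n\geqslant 0$ from $p$ to $q$} is a product
\begin{equation*}
a_{0}u_{e_{1}}a_{1}\cdots u_{e_{n}}a_{n},
\end{equation*}
where $(e_{1}, \dots, e_{n})$ is a path from $p$ to $q$, $a_{0}\in\A_{p}$ and $a_{i}\in \A_{r(e_{i})}$ for $i\geqslant 1$. It is \emph{reduced} if $a_{i}\in \B_{e_{i+1}}^{\circ}$ for each $1\leqslant i\leqslant n-1$ with $e_{i+1} = \rev{e}_{i}$. Let $\R_{p, n}$ be the span of the reduced words of length $n$ from $p$ to $p$. In particular, $\R_{p, 0} = \A_{p}$. Each $\R_{p, n}$ is a subcoalgebra, because the spaces $\A_{q}$ and $\A_{s(e)}\cap\B_{e}^{\circ}$ are subcoalgebras and the $u_{e}$ are group-like.

\begin{lem}\label{lem:span}
For all $p, q\in\V(\Gr)$, the reduced words from $p$ to $q$ span $\Pol(\G)$.
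\end{lem}

\begin{proof}
Any product of generators becomes a word from $p$ to $q$ after inserting unitaries $u_{f} = 1$ along paths in $\T$. In a word, whenever $e_{i+1} = \rev{e}_{i}$, split $a_{i}$ according to $\A_{s(e_{i+1})} = \B_{e_{i+1}}\oplus(\A_{s(e_{i+1})}\cap\B_{e_{i+1}}^{\circ})$. Since $u_{e_{i}}\B_{\rev{e}_{i}}u_{\rev{e}_{i}} = \B_{e_{i}}\subset\A_{s(e_{i})}$, this writes the word as a reduced word plus shorter words. We conclude by induction on the length.
\end{proof}

\section{K-amenability}\label{sec:kamenability}

\begin{thm}[{\cite[Thm 5.1]{fimafreslon}}]\label{thm:main}
Let $\G$ be the fundamental quantum group of a graph of discrete quantum groups. If $\h{\G}_{q}$ is amenable for every vertex $q$, then $\h{\G}$ is K-amenable.
\end{thm}

We keep these hypotheses until the end, and we fix an orientation of $\Gr$ and a vertex $p_{0}$. By Lemma \ref{lem:tempered}, all the forms $\varphi_{q}$ and $\varphi_{e}$ are tempered states. We will construct a tempered representation $\rho$ and deform $\varepsilon\oplus\rho$, through compact perturbations, into another tempered representation.

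\subsection{The space of edges}

For $e\in\E^{+}(\Gr)$, let $(K_{e}, \rho_{e}, \xi_{e})$ be the GNS construction of $\varphi_{e}$, and set
\begin{equation*}
(K, \rho) = \bigoplus_{e\in \E^{+}(\Gr)}(K_{e}, \rho_{e}) \quad\text{and}\quad H = \C\Omega\oplus K,
\end{equation*}
where $\Omega$ is a unit vector. The representation $\rho$ is tempered. We let $P_{m}$ act on $H$ by $\varepsilon\oplus\rho$ and omit this representation from the notation. For $e\in\E^{+}(\Gr)$ we put $\xi_{\rev{e}} = -u_{e}^{*}\xi_{e}\in K_{e}$. Thanks to \eqref{eq:conjugate}, the orientation can now be forgotten: for all edges $e, f$ and all $x\in \Pol(\G)$,
\begin{equation}\label{eq:edges}
u_{e}^{*}\xi_{e} = -\xi_{\rev{e}}, \qquad \langle \xi_{e}, x\xi_{e}\rangle = \varphi_{e}(x), \qquad \langle \xi_{e}, x\xi_{f}\rangle = 0 \text{ if } f\notin\{e, \rev{e}\}.
\end{equation}
Moreover, $b\xi_{e} = \varepsilon(b)\xi_{e}$ for $b\in \B_{e}$, because $\varphi_{e}$ vanishes on $(b - \varepsilon(b))^{*}(b - \varepsilon(b))$.

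\subsection{The homotopy}

For $e\in\E(\Gr)$ and $t\in\mathbb{R}$, let $R_{e}^{t}$ be the unitary on $H$ given by
\begin{equation*}
R_{e}^{t}\Omega = \cos(t)\Omega + \sin(t)\xi_{e}, \qquad R_{e}^{t}\xi_{e} = -\sin(t)\Omega + \cos(t)\xi_{e}
\end{equation*}
and by the identity on $\{\Omega, \xi_{e}\}^{\perp}$. It commutes with the $*$-algebra $\B_{e}$, which acts by scalars on the plane spanned by $\Omega$ and $\xi_{e}$. Since $u_{e}^{*}$ sends $(\Omega, \xi_{e})$ to $(\Omega, -\xi_{\rev{e}})$, we also have $u_{e}^{*}R_{e}^{-t}u_{e} = R_{\rev{e}}^{t}$. Consequently, the unitaries
\begin{equation*}
U_{e}^{t} = R_{e}^{t}u_{e}
\end{equation*}
satisfy the first two relations in \eqref{eq:relations}. To obtain the third one, set $W_{q}^{t} = U_{f_{1}}^{t}\cdots U_{f_{k}}^{t}$, where $(f_{1}, \dots, f_{k})$ is the geodesic in $\T$ from $p_{0}$ to $q$ (so $W_{p_{0}}^{t} = 1$). Then $W_{s(e)}^{t}U_{e}^{t} = W_{r(e)}^{t}$ for $e\in\E(\T)$. By universality, there is a representation $\sigma_{t}$ of $P_{m}$ on $H$ such that
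\begin{equation}\label{eq:sigma}
\sigma_{t}(a) = W_{q}^{t}a(W_{q}^{t})^{*} \text{ for } a\in\A_{q} \quad\text{and}\quad \sigma_{t}(u_{e}) = W_{s(e)}^{t}U_{e}^{t}(W_{r(e)}^{t})^{*}.
\end{equation}

\begin{lem}\label{lem:compact}
We have $\sigma_{0} = \varepsilon\oplus\rho$, and for each $x\in P_{m}$ the map $t\mapsto\sigma_{t}(x) - \sigma_{0}(x)$ is a norm continuous path of compact operators.
\end{lem}

\begin{proof}
Both $R_{e}^{t} - 1$ and $W_{q}^{t} - 1$ are norm continuous paths of finite rank operators vanishing at $t = 0$, the latter because $u_{f} = 1$ for $f\in\E(\T)$. This proves the first assertion, and the second one for the generators. The elements satisfying the second assertion form a C*-subalgebra.
\end{proof}

\subsection{The end of the homotopy}

We now take $t = \pi/2$ and drop it from the notation, writing $\sigma$, $U_{e}$ and $W_{q}$. By construction,
\begin{equation}\label{eq:quarter}
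U_{e}\Omega = \xi_{e} \quad\text{and}\quad U_{e}\zeta = u_{e}\zeta \text{ for every } \zeta\in K \text{ orthogonal to } \xi_{\rev{e}}.
\end{equation}
Put $\Omega_{p} = W_{p}\Omega$ and $\omega_{p}(x) = \langle\Omega_{p}, \sigma(x)\Omega_{p}\rangle$. We are going to see that $\omega_{p} = \varphi_{p}$ and that the vectors $\Omega_{p}$ generate $\sigma$. By \eqref{eq:sigma}, a word $x = a_{0}u_{e_{1}}\cdots u_{e_{n}}a_{n}$ from $p$ to $q$ satisfies
\begin{equation}\label{eq:word}
\langle\Omega_{p}, \sigma(x)\Omega_{q}\rangle = \langle\Omega, a_{0}U_{e_{1}}a_{1}\cdots U_{e_{n}}a_{n}\Omega\rangle.
\end{equation}
In particular, $\omega_{p} = \varepsilon$ on $\A_{p}$.

\begin{lem}\label{lem:main}
The following hold for every $n\geqslant 1$.
\begin{enumerate}
\item If $a_{0}u_{e_{1}}\cdots u_{e_{n}}a_{n}$ is a reduced word, then
\begin{equation*}
a_{0}U_{e_{1}}a_{1}\cdots U_{e_{n}}a_{n}\Omega = \varepsilon(a_{n})\,a_{0}u_{e_{1}}a_{1}\cdots u_{e_{n-1}}a_{n-1}\xi_{e_{n}}.
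\end{equation*}
\item For every vertex $p$, the state $\omega_{p}$ vanishes on $\R_{p, n}$, and $\R_{p, n}\subset\A_{p}^{\circ}$.
\end{enumerate}
Consequently, $\omega_{p} = \varphi_{p}$ for every $p\in\V(\Gr)$.
\end{lem}

\begin{proof}
For a given $n$, assertion $(1)$ implies assertion $(2)$. Indeed, the vector in $(1)$ lies in $K$, so $\omega_{p}$ vanishes on $\R_{p, n}$ by \eqref{eq:word}. As $\omega_{p} = \varepsilon$ on $\A_{p}$, Lemma \ref{lem:coalgebra} gives $\R_{p, n}\subset\A_{p}^{\circ}$. Since $\A_{s(e)}^{\circ}\subset\B_{e}^{\circ}$, it follows in turn that
\begin{equation}\label{eq:vanish}
\varphi_{e}(\R_{s(e), n}) = 0 \quad\text{for every edge } e.
\end{equation}

We prove $(1)$ by induction. For $n = 1$ it follows from $U_{e_{1}}\Omega = \xi_{e_{1}}$. Let $n\geqslant 2$, and assume $(1)$, hence also \eqref{eq:vanish}, for all lengths from $1$ to $n-1$. Put $y = a_{1}u_{e_{2}}\cdots u_{e_{n-1}}a_{n-1}$, a reduced word of length $n-2$ from $r(e_{1})$ to $s(e_{n})$. The induction hypothesis gives
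\begin{equation*}
a_{0}U_{e_{1}}a_{1}\cdots U_{e_{n}}a_{n}\Omega = \varepsilon(a_{n})\,a_{0}U_{e_{1}}y\xi_{e_{n}}.
\end{equation*}
In view of \eqref{eq:quarter}, we only have to show that $\langle\xi_{\rev{e}_{1}}, y\xi_{e_{n}}\rangle = 0$. By \eqref{eq:edges}, this is automatic except in two cases.
\begin{itemize}
\item If $e_{n} = e_{1}$, the scalar product is $-\varphi_{e_{1}}(u_{e_{1}}y)$. It vanishes by \eqref{eq:vanish}, since $u_{e_{1}}y\in\R_{s(e_{1}), n-1}$.
\item If $e_{n} = \rev{e}_{1}$, the scalar product is $\varphi_{e_{n}}(y)$. For $n\geqslant 3$ it vanishes by \eqref{eq:vanish}, since $y\in\R_{s(e_{n}), n-2}$. For $n = 2$ it vanishes because the word is reduced, so that $y = a_{1}\in\B_{e_{2}}^{\circ}$.
\end{itemize}
This completes the induction. Finally, $\omega_{p}$ and $\varphi_{p}$ both equal $\varepsilon$ on $\A_{p}$ and both vanish on $\R_{p, n}$ for $n\geqslant 1$. They coincide by Lemma \ref{lem:span}.
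\end{proof}

\begin{lem}\label{lem:cyclic}
The vectors $\Omega_{p}$, $p\in\V(\Gr)$, generate the representation $\sigma$.
\end{lem}

\begin{proof}
Let $M$ be the closed $\sigma$-invariant subspace that they generate, and let $M_{p} = W_{p}^{*}M$. By \eqref{eq:sigma},
\begin{equation*}
\Omega\in M_{p}, \qquad \A_{p}M_{p}\subset M_{p}, \qquad U_{e}M_{r(e)} = M_{s(e)}.
\end{equation*}
Thus $M_{s(e)}$ contains both $\Omega$ and $\xi_{e} = U_{e}\Omega$, so it is preserved by all the rotations $R_{e}^{t}$. Therefore
\begin{equation*}
u_{e}M_{r(e)} = R_{e}^{-\pi/2}M_{s(e)} = M_{s(e)}.
\end{equation*}
Applying this to the edges of $\T$, for which $u_{e} = 1$, we find that every $M_{p}$ equals $M_{p_{0}} = M$. Hence $M$ is invariant under $\varepsilon\oplus\rho$. As it contains $\Omega$ and all the $\xi_{e}$, it is equal to $H$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
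By Lemmas \ref{lem:main} and \ref{lem:cyclic}, the representation $\sigma$ is generated by vectors whose states $\varphi_{p}$ are tempered. So $\sigma$ is tempered, and so is $\rho$.

Let $F : H\to K$ be the orthogonal projection. It is unitary modulo compact operators and intertwines $\sigma_{0} = \varepsilon\oplus\rho$ with $\rho$. By Lemma \ref{lem:compact}, the triples $(\sigma_{t}, \rho, F)$ for $0\leqslant t\leqslant\pi/2$ form a homotopy of Kasparov modules over $P_{m} = \Cm(\G)$. At $t = 0$ we have the sum of $\varepsilon$ and of the degenerate triple $(\rho, \rho, \Id_{K})$, so that
\begin{equation*}
[\varepsilon] = [\sigma_{0}, \rho, F] = [\sigma, \rho, F] \quad\text{in } \KK(\Cm(\G), \C).
\end{equation*}
Since $\sigma$ and $\rho$ factor through $\lambda$, the last triple defines a class $\gamma\in\KK(\Cr(\G), \C)$, and $\lambda^{*}(\gamma) = [\varepsilon]$.
\end{proof}

\begin{rem}
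The quantum Bass-Serre tree can be recovered afterwards. If $p\neq q$, every word from $p$ to $q$ has positive length. Lemma \ref{lem:span}, Equation \eqref{eq:word} and Lemma \ref{lem:main} then show that $\Omega_{p}$ and $\Omega_{q}$ generate orthogonal subrepresentations. Hence $\sigma$ is the direct sum of the GNS representations of the states $\varphi_{p}$. In other words, $(H, \sigma)$ is the $\ell^{2}$-space of vertices, and the projection $F$ plays the role of the Julg-Valette operator.
\end{rem}

\end{document}
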